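\documentclass[onecolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Mf}{\mathcal M}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{From Anomalous Higgs Couplings to the Mass of the Next Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An anomalous coupling of the Higgs boson to the top quark makes amplitudes grow with energy, and the strongest existing analysis finds tree unitarity violated at $2.54~{\rm TeV}/\sqrt{|\delta g_t|}$. Such a scale need not be the mass of a particle. We bound the mass itself, in renormalizable theories that are perturbatively unitary and have a stable vacuum. For any number of Higgs doublets, a sum rule for the fourth powers of the Higgs masses gives the optimal tree-level bounds in closed form. A 1\% shift in the $hWW$ coupling requires a second Higgs boson below 0.96 TeV, and a small shift in the top coupling requires one below $0.49~{\rm TeV}/\sqrt{|\delta g_t|}$. For arbitrary new scalars, fermions and gauge bosons we show, at leading order in $v^2/M^2$, that a neutral scalar or a top partner lies below $2.33~{\rm TeV}/\sqrt{|\delta g_t-\delta g_W/3|}$. The coefficient falls to 1.59 TeV if the top does not mix with new quarks, to 1.15 TeV if the Higgs boson does not mix with singlets or triplets, and to 0.49 TeV if neither mixes. Explicit models show that our assumptions cannot lower any of these numbers by more than 30\%.
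\end{abstract}

\maketitle

\section{Introduction}

The couplings of the Higgs boson may depart from their Standard Model (SM) values before any new particle is seen. We write them as
\begin{equation}
{\cal L}^{\rm eff}=-\frac{m_t}{v}\,h\left(g_t\,\bar t_Lt_R+{\rm h.c.}\right)
+g_W\frac{2m_W^2}{v}\,hW^+_\mu W^{-\mu}+g_Z\frac{m_Z^2}{v}\,hZ_\mu Z^\mu ,
\end{equation}
where $v=2m_W/g$ and $g_t$ may be complex. If some $\delta g_i\equiv g_i-1$ is found to be nonzero, one wants to know how far away the physics responsible can be.

Choudhury, Islam and Kundu~\cite{CIK} approached this question through the unitarity of $VV\to VV$ and $VV\to t\bar t$ and the stability of the vacuum (see also Ref.~\cite{early}). They found that new physics must cure both problems below 1--10 TeV for the large deviations then favoured, and estimated that the scale recedes to about 100 TeV for deviations under 10\%.

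Processes with more particles have since lowered the scale. Abu-Ajamieh, Chang, Chen and Luty~\cite{ACCL} obtained $3.3~{\rm TeV}/\sqrt{|\delta g_t|}$ at $g_W=1$, independently of unmeasured couplings. The strongest bounds known to us come from the complete coupled-channel analysis of the dimension-six effective theory~\cite{BLP,BPS}. They are $s|C_{u\varphi}|\le32\pi^2/3$ and $s|C_{\varphi\Box}|\le8\pi/3$. For one operator at a time, $|\delta g_t|=v^3|C_{u\varphi}|/(\sqrt2m_t)$ and $\delta g_W=v^2C_{\varphi\Box}$, so that
\begin{equation}
\sqrt s\le\frac{2.54~{\rm TeV}}{\sqrt{|\delta g_t|}}\,,\qquad
\sqrt s\le\frac{0.71~{\rm TeV}}{\sqrt{|\delta g_W|}}\,.
\label{eft}
\end{equation}
Since all channels are already included, further progress needs information about the theory that restores unitarity.

Bounds on actual masses go back to Lee, Quigg and Thacker~\cite{LQT}. The sum rules of Langacker and Weldon~\cite{LW} extend theirs to general scalar sectors, and limit the second Higgs mass by a quantity that grows as $|\delta g_W|^{-1/2}$~\cite{CE,NTT}. With two doublets, the decoupling expansion~\cite{GH} shows that the growth is only $|\delta g_W|^{-1/4}$. Numerical limits have been found by scanning this and a few other models~\cite{scans,BDY}. Loop-induced instability limits the deviations that new fermions alone can cause~\cite{BDF}. We know of no optimal bound for $N$ doublets, and of no mass bound of order $|\delta g_t|^{-1/2}$ that holds for arbitrary field content. We derive both here, by imposing unitarity and stability together on the complete theory.

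Section~\ref{sec:cond} states the assumptions. Section~\ref{sec:doub} treats Higgs doublets to all orders in $v/M$, and Section~\ref{sec:gen} treats the general theory at leading order. In Section~\ref{sec:models} we construct models that reach or approach the bounds, and we conclude in Section~\ref{sec:conc}. Two appendices contain the calculational details.

\section{The Theoretical Conditions}
\label{sec:cond}

Tree unitarity at all energies singles out spontaneously broken gauge theories~\cite{CLT}. We therefore take a renormalizable theory with finitely many fields, and work at tree level. Its canonically normalized real scalars form a vector $\phi$. The potential $V$ has quartic part $V_4=Q_{ijkl}\phi_i\phi_j\phi_k\phi_l/24$. The colour-triplet quarks of charge $2/3$ have the mass matrix $\Mf(\phi)=\Mf_0+Y(\phi)$, where $Y(\phi)=Y_i\phi_i$ and the sum runs over neutral colourless scalars.

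We require $|a_0|\le1/2$ for the eigenvalues of the $s$-wave matrix. This is the criterion of Ref.~\cite{CIK} and, in a different normalization, that of Eq.~(\ref{eft}). As in Ref.~\cite{LQT}, we apply it far above all masses and neglect gauge couplings in these amplitudes. Only two diagonal blocks of the matrix are needed.

A two-scalar state is a real symmetric matrix $X$, and $a_0=-Q(X,X)/(32\pi\Tr X^2)$ with $Q(X,X)=Q_{ijkl}X_{ij}X_{kl}$. Hence
\begin{equation}
|Q(X,X)|\le16\pi\Tr X^2 .\tag{U1}
\end{equation}
The second block consists of colour-singlet quark--antiquark pairs with all four helicities positive~\cite{Yuk}. Scalar exchange in a crossed channel flips helicity, so only the $s$ channel contributes, and $a_0=-(3/16\pi)\sum_iY_i\otimes Y_i^*$. Its nonzero eigenvalues are those of the matrix $-(3/16\pi)\Tr Y_i^\dagger Y_j$. Thus, for every complex vector $z$,
\begin{equation}
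\Tr Y(z)^\dagger Y(z)\le\frac{8\pi}{3}|z|^2 .\tag{U2}
\end{equation}
Our last condition is stability:
\begin{equation}
\text{the electroweak vacuum is a global minimum of }V.\tag{S}
\end{equation}

Two consequences will be used repeatedly. On any one normalized combination $\Phi$ of Higgs doublets, $V_4=\lambda(\Phi^\dagger\Phi)^2$. The unit matrix on its four real components has $Q(X,X)=48\lambda$ and $\Tr X^2=4$. With (S), this gives
\begin{equation}
0\le\lambda\le\lambda_*\equiv\frac{4\pi}{3}\,.
\label{lam}
\end{equation}
The associated mass is the familiar $m_*=\sqrt{2\lambda_*}\,v=713$ GeV.

Next, states $t_L^0$ and $t_R^0$ with SM quantum numbers are connected only by doublets. Writing $H_A^0=(u_A+iw_A)/\sqrt2$, we have $y(\phi)\equiv t_L^{0\dagger}Y(\phi)t_R^0=\sum_Ay_A(u_A-iw_A)$. The choice $u_A=y_A^*$, $w_A=iy_A^*$ in (U2) gives $\sum_A|y_A|^2\le\lambda_*$. If the first doublet has $y_1=m_t/v$, then every real direction $n$ outside that doublet obeys
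\begin{equation}
|y(n)|\le\zeta\,y_1|n|\,,\qquad \zeta\equiv\sqrt{\lambda_*/y_1^2-1}=2.745 .
\label{zeta}
\end{equation}
Numerical inputs are listed in Appendix~\ref{app:num}.

\section{Unitarity Bounds with Higgs Doublets}
\label{sec:doub}

In this section the gauge group is that of the SM. The scalars are $N$ doublets with the most general potential, which may violate CP. No expansion in $v/M$ is made.

\subsection{The mass bound and $g_{W,Z}$}

Let the vacuum be $ve$ with $|e|=1$, and let $\Hs$ be the Hessian of $V$ there. A mass eigenstate $h_i$ couples to $WW$ and $ZZ$ with relative strength $g_i=e\cdot h_i$, so $\sum_ig_i^2=1$. Decompose
\begin{equation}
\nabla V_4(e)=\lambda e+\kappa n ,
\end{equation}
where $\lambda=4V_4(e)$ and $n$ is a neutral unit vector orthogonal to $e$. The potential has only quadratic and quartic terms, so stationarity gives $\Hs e=2v^2\nabla V_4(e)$. Evaluating $e\cdot\Hs e$ and $|\Hs e|^2$, we find
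\begin{equation}
\sum_ig_i^2m_i^2=2\lambda v^2 ,\qquad \sum_ig_i^2m_i^4=4(\lambda^2+\kappa^2)v^4 .
\label{mom}
\end{equation}
The first relation is that of Ref.~\cite{LW}. To use the second we must bound $\kappa$.

Consider $f(\theta)=4V_4(e\cos\theta+n\sin\theta)$. It is a trigonometric polynomial of degree at most four, with $f(0)=\lambda$ and $f'(0)=4\kappa$. Every neutral unit vector is the real neutral component of some normalized doublet, so Eq.~(\ref{lam}) gives $0\le f\le\lambda_*$ for all $\theta$. The Bernstein--Szeg\H{o} inequality~\cite{BE} states that a real trigonometric polynomial $P$ of degree at most $k$, with $|P|\le1$ everywhere, satisfies $P'^2+k^2P^2\le k^2$. For $P=2f/\lambda_*-1$, $k=4$ and $\theta=0$, this reads
\begin{equation}
\kappa^2\le\lambda(\lambda_*-\lambda).
\label{szego}
\end{equation}
The first factor comes from stability and the second from unitarity. Substituting in Eq.~(\ref{mom}), we obtain the sum rule
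\begin{equation}
\sum_ig_i^2\,m_i^2\,(m_i^2-m_*^2)\le0 .
\end{equation}

Suppose that $g_W^2<1$, and let $M$ be the mass of the lightest scalar other than $h$ with $g_i\ne0$. The function $m^2(m^2-m_*^2)$ increases for $m\ge m_*$, so
\begin{equation}
\boxed{\;M^2(M^2-m_*^2)\le\frac{g_W^2}{1-g_W^2}\;m_h^2\,(m_*^2-m_h^2)\;}
\label{mainW}
\end{equation}
if $M\ge m_*$. For $M<m_*$ the inequality is trivially true. It holds for any $N$ and any fermion content, and we show in Section~\ref{sec:models} that it is attained.

For $g_W=0.99$ and $0.999$ it gives $M\le0.96$ and $1.5$ TeV. The bound from the first moment alone, $M^2\le(m_*^2-g_W^2m_h^2)/(1-g_W^2)$~\cite{CE}, gives 5.0 and 16 TeV, while Eq.~(\ref{eft}) gives 7.1 and 23 TeV. The scan of Ref.~\cite{BDY}, which assumes two doublets with a softly broken $Z_2$ symmetry and also imposes precision data, finds about 0.8 TeV for the lightest extra scalar at $g_W=0.99$. This is consistent with Eq.~(\ref{mainW}).

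\subsection{The mass bound and $g_t$}

Now let there be no new quarks mixing with the top, so that its gauge couplings are standard, as assumed in Ref.~\cite{CIK}. Since $h$ is orthogonal to the Goldstone bosons, $h=g_We+h_\perp$, where $h_\perp$ lies in the doublets without an expectation value and $|h_\perp|^2=1-g_W^2$. From $g_t=y(h)/y_1$ and Eq.~(\ref{zeta}) we have $|g_t-g_W|^2\le\zeta^2(1-g_W^2)$. Together with Eq.~(\ref{mainW}), this yields
\begin{equation}
\boxed{\;M^2(M^2-m_*^2)\left|\frac{g_t}{g_W}-1\right|^2\le\zeta^2m_h^2\,(m_*^2-m_h^2)=(491~{\rm GeV})^4 .\;}
\label{mainT}
\end{equation}

For small deviations the bound becomes $M\le0.49~{\rm TeV}/\sqrt{|\delta g_t|}$, five times lower than Eq.~(\ref{eft}). A 10\% shift in $g_t/g_W$ requires $M\le1.64$ TeV. A coupling of the wrong sign, ${\rm Re}(g_t/g_W)\le0$, requires $M\le0.78$ TeV. An extra doublet of a few TeV, one of the possibilities raised in Ref.~\cite{CIK}, therefore cannot produce such a coupling by itself.

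\section{Vacuum Stability and the General Theory}
\label{sec:gen}

We now allow any scalar representations, cubic couplings, vector-like fermions and additional gauge bosons. The new difficulty is that the cubic couplings drop out of high-energy scattering, so (U1) and (U2) leave them free. They must be controlled by (S).

\subsection{The couplings at leading order}

We work at the order of the dimension-six theory, as do Refs.~\cite{BLP,BPS}. Precisely, we take a smooth family of theories in which the mass squared $-\mu^2$ of one doublet tends to zero. All new particles stay massive, and $\nu\equiv m_h^2/2v^2$ and $y_1=m_t/v$ tend to their measured values. We place the origin of field space at the limiting vacuum, which preserves the SM gauge group, and remove the Goldstone bosons of any heavy vectors by the unitary gauge. In the limit, (S) says that $V\ge V(0)=0$.

Let $e$ be the real neutral direction of the light doublet, $\Hs$ the squared-mass matrix of the heavy scalars, and $\Gamma$ the tensor of third derivatives of $V$ at the origin. Solving for the heavy fields at a fixed light field $x$ defines a valley,
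\begin{equation}
\phi(x)=xe+x^2a+x^3b+\dots,\qquad
\Hs a=-\tfrac12\Gamma(e,e,\cdot),\qquad
\Hs b=-\Gamma(e,a,\cdot)-\tfrac16Q(e,e,e,\cdot),
\label{valley}
\end{equation}
where the free index is heavy. Following Ref.~\cite{CE}, we use the parity $(-1)^{2T}$, with $T$ the weak isospin. The vectors $e$ and $b$ are odd. The vector $a$ is even and lies in singlets and triplets, with which $h$ mixes through an angle $2|a|v$. The quartic coupling along the valley is
\begin{equation}
\nu=\lambda-2\,a\cdot\Hs a ,\qquad\lambda=4V_4(e).
\end{equation}
If $M_S$ is the lowest mass of a new neutral colourless scalar, Eq.~(\ref{lam}) implies
\begin{equation}
\alpha\equiv M_S|a|\le\sqrt{(\lambda_*-\nu)/2}<1.425 .
\label{alpha}
\end{equation}

The heavy admixtures in $t_L$ and $t_R$ are $x\ell$ and $xr$, where $\ell=-(\Mf_0^\dagger)^{-1}Y(e)^\dagger t_L^0$ and $r=-\Mf_0^{-1}Y(e)t_R^0$. The inverses are taken on the heavy states and vanish on the light ones. In Appendix~\ref{app:match} we show that
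\begin{align}
\Delta&\equiv\delta g_t-\tfrac13\delta g_W=\Delta_2v^2+O(v^3),\nonumber\\
\Delta_2&=\frac{2}{y_1}\Big[y(b)+\ell^\dagger Y(e)r+\ell^\dagger Y(a)t_R^0+t_L^{0\dagger}Y(a)r\Big]-|\ell|^2-|r|^2-\frac43|a|^2 .
\label{Delta}
\end{align}
The corrections to $m_W$ from triplets and from heavy gauge bosons cancel in $\Delta$. The same combination governs the production of three longitudinal $W$ bosons in Ref.~\cite{ACCL}.

\subsection{Stability and the shape of the valley}

If $a=0$, then $\lambda=\nu$, and the doublet part of $\Hs b$ is $-\kappa n$ in the notation of Section~\ref{sec:doub}. Only this part enters $y(b)$, and Eq.~(\ref{szego}) applies to $V_4$ restricted to the doublets. Hence
\begin{equation}
M_S^2|y(b)|\le\zeta y_1\sqrt{\nu(\lambda_*-\nu)}\qquad(a=0).
\label{b0}
\end{equation}
For general $a$ we shall prove that
\begin{equation}
M_S^2|b|\le\sqrt K\left(\sqrt\nu+\sqrt{\nu+2\alpha^2}\right)<7.10 ,\qquad K=8.7 ,
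\label{b1}
\end{equation}
whatever the cubic couplings and the hierarchy of masses.

The method is to add the values of $V$ at two points, chosen so that the unknown cubic term cancels. We may assume $b\ne0$. For $x>0$ write $\chi=x^2a+x^3b=x\rho\,n$, where $|n|=1$ and $\rho^2=x^2|a|^2+x^4|b|^2$. Parity gives $\Gamma(e,e,\chi)=x^2\Gamma(e,e,a)$, $\Gamma(e,\chi,\chi)=2x^5\Gamma(e,a,b)$ and $Q(e,e,e,\chi)=x^3Q(e,e,e,b)$. With Eq.~(\ref{valley}), we then have the exact identities
\begin{align}
V(xe+\chi)&=\frac{\nu x^4}{4}-\frac{x^6}{2}\,b\cdot\Hs b+\frac16\Gamma(\chi,\chi,\chi)
+\frac{x^4}{24}\left(6\rho^2Q_{eenn}+4\rho^3Q_{ennn}+\rho^4Q_{nnnn}\right),\\
\rho^6\,V(-\chi/\rho^2)&=\rho^2\left[\frac{(\lambda-\nu)x^4}{4}+\frac{x^6}{2}\,b\cdot\Hs b\right]-\frac16\Gamma(\chi,\chi,\chi)+\frac{x^4}{24}\rho^2Q_{nnnn},
\end{align}
where subscripts denote contraction with $e$ and $n$. Both expressions are nonnegative by (S). Adding them and using $Q_{eeee}=6\lambda$, we find
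\begin{equation}
(1-\rho^2)\left(\frac{x^2}{2}\,b\cdot\Hs b-\frac\nu4\right)
\le\frac{\rho^2}{24}\Big[Q_{eeee}+6Q_{eenn}+4\rho\,Q_{ennn}+(1+\rho^2)Q_{nnnn}\Big].
\end{equation}

The square bracket equals $Q(X_1,X_1)+Q(X_2,X_2)$, with
\begin{equation}
X_1=ee^T+nn^T,\qquad X_2=en^T+ne^T+\rho\,nn^T .
\end{equation}
By (U1) it is at most $16\pi(4+\rho^2)$. For $\rho^2\le0.025$ one has $(2\pi/3)(4+\rho^2)/(1-\rho^2)<K$. In units $M_S=1$, where $b\cdot\Hs b\ge|b|^2$, it follows that
\begin{equation}
\frac{x^2}{2}|b|^2\le\frac\nu4+K\left(x^2\alpha^2+x^4|b|^2\right)\qquad\text{whenever }\rho^2\le0.025 .
\label{step}
\end{equation}

If $|b|\le\sqrt{2K}\,\alpha$, Eq.~(\ref{b1}) already holds. Otherwise we choose $x^2=\sqrt{\nu/4K}/|b|$, for which
\[
\rho^2\le\frac{\alpha\sqrt\nu}{2\sqrt2\,K}+\frac{\nu}{4K}<0.0209+0.0038<0.025 .
\]
Equation~(\ref{step}) then becomes $|b|^2\le2\sqrt{K\nu}\,|b|+2K\alpha^2$. Solving this quadratic inequality proves Eq.~(\ref{b1}).

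\subsection{The bound on the mass}

It remains to bound the quark terms in Eq.~(\ref{Delta}). Let $M_F$ be the lowest mass of a new quark of charge $2/3$, and set $M=\min(M_S,M_F)$. Let $p^2$ be the sum of the squared moduli of the entries of $Y(e)$ that join $t_L^0$ or $t_R^0$ to a heavy quark. Let $q^2$ be the same sum over entries that join two heavy quarks. Condition (U2) gives $p^2+q^2\le8\pi/3-y_1^2$. With the Cauchy--Schwarz inequality, and (U2) once more for $Y(a)$,
\begin{equation}
|\ell|^2+|r|^2\le\frac{p^2}{M_F^2},\qquad
|\ell^\dagger Y(e)r|\le\frac{p^2q}{2M_F^2},\qquad
\big|\ell^\dagger Y(a)t_R^0+t_L^{0\dagger}Y(a)r\big|\le\sqrt{\frac{8\pi}{3}}\,\frac{\alpha p}{M_SM_F}.
\end{equation}
In the last inequality we used that the two terms involve disjoint entries of $Y(a)$. Collecting everything,
\begin{equation}
M^2|\Delta_2|\le2\zeta B+\frac43\alpha^2+p^2\left(1+\frac{q}{y_1}\right)+\frac{2}{y_1}\sqrt{\frac{8\pi}{3}}\,\alpha p .
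\label{master}
\end{equation}
Here $B$ is the right-hand side of Eq.~(\ref{b1}). If $a=0$, Eq.~(\ref{b0}) lets us take $B=\sqrt{\nu(\lambda_*-\nu)}$ instead.

Maximizing over $\alpha$, $p$ and $q$ (Appendix~\ref{app:num}) gives $M^2|\Delta_2|\le{\cal C}$. At leading order, therefore,
\begin{equation}
\boxed{\;M\le\frac{v\sqrt{\cal C}}{\sqrt{|\delta g_t-\delta g_W/3|}}\;}
\label{mainG}
\end{equation}
with the constants of Table~\ref{tab}. When the top does not mix ($p=0$), the bound applies to $M_S$ itself.

\begin{table}[h]
\begin{tabular}{cc|cc|cc}
\hline
$h$ mixes with & top mixes with & \multicolumn{2}{c|}{upper bound} & \multicolumn{2}{c}{reached in Section~\ref{sec:models}}\\
singlets or triplets & new quarks & ${\cal C}$ & $v\sqrt{\cal C}$ (TeV) & ${\cal C}$ & $v\sqrt{\cal C}$ (TeV)\\
\hline
no & no & 3.98 & 0.49 & 3.98 & 0.49\\
no & allowed & 21.8 & 1.15 & 20.8 & 1.12\\
allowed & no & 41.7 & 1.59 & 21.5 & 1.14\\
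allowed & allowed & 89.4 & 2.33 & 54.4 & 1.81\\
\hline
\end{tabular}
\caption{The constant in Eq.~(\ref{mainG}). The unitarity scale of Eq.~(\ref{eft}) corresponds to ${\cal C}=106$, or 2.54 TeV.}
\label{tab}
\end{table}

In the absence of triplet mixing, $g_W$ tells us which rows apply. Appendix~\ref{app:match} shows that then $2|a|^2v^2\le1-g_W$ at leading order. An anomalous $g_t$ with a standard $g_W$, a case singled out in Ref.~\cite{CIK}, thus forces $a=0$ and falls under the first two rows.

\section{Models that Approach the Bounds}
\label{sec:models}

\subsection{Two doublets}

Write two doublets as real four-vectors $\phi_1$ and $\phi_2$. With $c_\psi=\cos\psi$ and $s_\psi=\sin\psi$, take
\begin{equation}
V=\frac\pi3\Big[c_\psi(\phi_1^2-\phi_2^2-v^2)+2s_\psi\,\phi_1\cdot\phi_2\Big]^2
+\frac{8\pi}{9}\Big[\phi_1^2\phi_2^2-(\phi_1\cdot\phi_2)^2\Big]+\frac12m_2^2\,\phi_2^2 .
\label{model1}
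\end{equation}
Each term is nonnegative and vanishes at $\phi_1^2=v^2$, $\phi_2=0$, so (S) holds. We verify (U1) in Appendix~\ref{app:num}.

The two scalars that couple to $WW$ have the squared-mass matrix
\begin{equation}
\Hs=m_*^2\begin{pmatrix}c_\psi^2&c_\psi s_\psi\\ c_\psi s_\psi&s_\psi^2\end{pmatrix}+\begin{pmatrix}0&0\\0&m_2^2\end{pmatrix}.
\end{equation}
Since $|\Hs e|^2=m_*^2\,e\cdot\Hs e$, Eq.~(\ref{mainW}) is an equality. Any masses $m_h<m_*<M$ are obtained from $m_2^2=M^2+m_h^2-m_*^2$ and $c_\psi^2=m_h^2M^2/(m_*^2m_2^2)$. The last quantity is below one because $(m_*^2-m_h^2)(M^2-m_*^2)>0$. Every value $0<g_W^2<1$ is therefore reached.

Choosing $|y_2|=\zeta y_1$ respects (U2) and makes Eq.~(\ref{mainT}) an equality as well. Both bounds are thus optimal, and further doublets cannot raise $M$. The limit $v\to0$ gives the first row of Table~\ref{tab}.

\subsection{Adding a singlet}

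With a real singlet $S$, consider the limiting potential
\begin{equation}
V=\frac12\left(MS-\alpha\phi_1^2+\gamma S^2\right)^2+\frac12\left|M\phi_2-\sqrt{2\alpha\gamma}\,S\phi_1\right|^2+\frac\nu4(\phi_1^2)^2 ,
\label{model2}
\end{equation}
where $2\alpha^2=\lambda_*-\nu$ and $\gamma^2=\lambda_*$. The first two terms vanish along the valley, so (S) holds when $-\mu^2\phi_1^2/2$ is added. The quartic part is $(\pi/3)(\phi_1^2)^2+(2\pi/3)S^4$, whose largest eigenvalue in (U1) is $16\pi$.

Here $M|a|=\alpha$ and $M^2|b|=\alpha\sqrt{2\alpha\gamma}=3.44$. For $y_2=-\zeta y_1$, Eq.~(\ref{Delta}) gives $-M^2\Delta_2=18.88+2.71$, which is the third row.

This field content also shows that (S) is indispensable. Without it, the coefficient of $S\,\phi_1\cdot\phi_2$ could be increased at will without affecting (U1) or (U2), and no finite ${\cal C}$ would exist.

\subsection{Adding vector-like quarks}

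Introduce a singlet $U$ of hypercharge $2/3$ and a doublet $D$ of hypercharge $7/6$, both of mass $M$. In $-{\cal L}$, give the operators $(\bar q_L\tilde H_At_R,\ \bar q_L\tilde H_AU_R,\ \bar U_LH_A^\dagger D_R)$ the coefficients
\begin{equation}
y_1\,(\sqrt2,\ \zeta,\ -\zeta)\quad\text{for }A=1,\qquad
y_1\,(-\sqrt2\,\zeta,\ 1,\ -1)\quad\text{for }A=2 .
\end{equation}
Add $\sqrt{8\pi/3}\,\bar D_LH_1t_R$ and, if the singlet is present, $\sqrt{8\pi/3}\,S\,\bar U_Lt_R$. These coupling vectors are mutually orthogonal and each has squared norm $8\pi/3$, so (U2) holds.

We have $M|\ell|=q=\zeta y_1/\sqrt2$ and $M|r|=\sqrt{\lambda_*}$. All terms of Eq.~(\ref{Delta}) are negative, provided that we take $c_\psi s_\psi<0$ in Eq.~(\ref{model1}). The quarks add $6.04+10.80$ to $-M^2\Delta_2$, and their coupling to $S$ adds a further $16.01$. With the potentials (\ref{model1}) and (\ref{model2}) this gives the second and fourth rows.

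All these models are meant to test the strength of (U1), (U2) and (S). We do not claim that they satisfy every other theoretical or experimental constraint.

\section{Outlook and Conclusions}
\label{sec:conc}

If an anomalous top Yukawa coupling is cured by perturbative physics with a stable vacuum, a neutral scalar or a top partner must lie below a calculable mass. Heavy gauge bosons cannot take its place, because they do not contribute to $\delta g_t-\delta g_W/3$ at leading order. For $|\delta g_t|=0.1$ and $g_W\simeq1$, the four rows of Table~\ref{tab} give 1.6, 3.6, 5.0 and 7.4 TeV. The earlier limits on the scale of unitarity violation are about 100 TeV~\cite{CIK}, 10 TeV~\cite{ACCL} and 8.0 TeV~\cite{BLP,BPS}.

The gain is largest in the first row, where stability makes the limit on $M^2$ proportional to $m_hm_*$ rather than to $m_*^2$. For doublets the problem is solved completely at tree level by Eqs.~(\ref{mainW}) and (\ref{mainT}). In the fully general case the number is only 8\% below Eq.~(\ref{eft}), and the main advance is that it bounds the mass of a particle of known charge, colour and spin. We have not found the optimal constants for the last three rows. They lie between the two sets of entries in the table.

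Like Eq.~(\ref{eft}), our bounds are tree-level statements, and loop corrections can be sizeable when the couplings are near their limits. Equation~(\ref{mainG}) bounds the leading term in $v^2/M^2$, and we have not bounded the remainder. For strongly coupled completions, and for vacua that are only metastable at tree level, one must still rely on Eq.~(\ref{eft}). On the other hand, we have used no precision data and no condition on Landau poles, and either can only lower the allowed masses.

\appendix

\section{Higgs Couplings along the Valley}
\label{app:match}

The tree-level matching of general SM extensions is known field by field~\cite{dict}. We derive here the basis-independent form that we need.

Let ${\cal U}(x)=-\mu^2x^2/2+\nu x^4/4+\dots$ be the potential along the valley, on which $\nabla V={\cal U}'e$. Differentiating at the vacuum gives $(V''-{\cal U}'')\phi'={\cal U}''(e-\phi')=O(x^3)$. The heavy mass eigenstates therefore have components of order $x^3$ in $\phi'$. The same is true of the electroweak Goldstone bosons, since $\phi'\cdot T\phi=O(x^4)$ for an SM generator $T$. Hence
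\begin{equation}
h=\frac{\phi'}{|\phi'|}+O(x^3),\qquad|\phi'|=1+2|a|^2x^2+O(x^4).
\end{equation}
Heavy gauge bosons do not affect the couplings computed from this vector. Their generators are antisymmetric, so $e\cdot Te=0$ and the component of $\phi'$ along the gauge orbit is $O(x^2)$. Removing it changes $|\phi'|$ by $O(x^4)$ and the top coupling by $O(x^2m_t)=O(x^3)$, and leaves the derivative of $m_W$ unchanged. Any $O(\mu^2)$ variation of the other parameters along the family changes $\Delta$ only at $O(v^4)$.

Parity makes $m_W^2$ even in $x$, so $v(x)=2m_W/g=x+\omega x^3+O(x^5)$ for some constant $\omega$. Then
\begin{equation}
g_W=\frac{v'(x)}{|\phi'|}+O(x^3)=1+(3\omega-2|a|^2)x^2+O(x^3).
\label{gW}
\end{equation}
The eigenvalue $m_W^2$ cannot exceed the diagonal entry $g^2|T_1\phi|^2=g^2\left(x^2/4+x^4|T_1a|^2\right)+O(x^6)$ of the vector mass matrix. If $a$ is a singlet, this gives $\omega\le0$, and so $2|a|^2v^2\le1-g_W$ at leading order.

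For the top, let $\Mf t_R=m_tt_L$ and $\Mf^\dagger t_L=m_tt_R$. Let $\Pi_L$ project on the left-handed quarks of even parity, and $\Pi_R$ on the right-handed quarks of odd parity. The part $\phi_{\rm o}$ of $\phi$ with odd parity supplies exactly those entries of $\Mf$ that join opposite parities. Thus
\[
Y(\phi_{\rm o})=\Mf-\Pi_L\Mf-\Mf\,\Pi_R+2\,\Pi_LY(\phi_{\rm o})\Pi_R ,
\]
and consequently
\begin{equation}
t_L^\dagger Y(\phi_{\rm o})t_R=m_t\left(1-|\Pi_Lt_L|^2-|\Pi_Rt_R|^2\right)+2\,(\Pi_Lt_L)^\dagger Y(\phi_{\rm o})\,\Pi_Rt_R .
\end{equation}
First-order perturbation theory and parity give $\Pi_Lt_L=x\ell+O(x^3)$ and $\Pi_Rt_R=xr+O(x^3)$. Also, $x\phi'=\phi_{\rm o}+2x^2a+2x^3b+O(x^4)$ and $m_t=y_1x+O(x^3)$. Inserting these in $g_t=(v/m_t)\,t_L^\dagger Y(h)t_R$, we obtain
\begin{equation}
g_t=1+x^2\left\{\omega-2|a|^2-|\ell|^2-|r|^2+\frac{2}{y_1}\Big[y(b)+\ell^\dagger Y(e)r+\ell^\dagger Y(a)t_R^0+t_L^{0\dagger}Y(a)r\Big]\right\}+O(x^3).
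\end{equation}
Subtracting one third of $\delta g_W$ from Eq.~(\ref{gW}) removes $\omega$ and gives Eq.~(\ref{Delta}).

\section{Eigenvalues and Numerical Constants}
\label{app:num}

A real rotation of the two doublets brings the quartic part of Eq.~(\ref{model1}) to the form $A_1\phi_1^2\phi_2^2+A_2(\phi_1\cdot\phi_2)^2$, with $A_1=8\pi/9$ and $A_2=4\pi/9$. On the $4\times4$ blocks of $X$, the tensor $Q$ acts as
\begin{equation}
(QX)_{22}=4A_1(\Tr X_{11})\,{\bf 1}+4A_2X_{11},\qquad
(QX)_{12}=8A_1X_{12}+4A_2\left[X_{12}^T+(\Tr X_{12})\,{\bf 1}\right],
\end{equation}
and likewise with $1\leftrightarrow2$. The eigenvalues are
\[
\pm(16A_1+4A_2)=\pm16\pi,\qquad 8A_1+20A_2=16\pi,\qquad 8A_1\pm4A_2=\frac{80\pi}{9},\ \frac{48\pi}{9},\qquad\pm4A_2=\pm\frac{16\pi}{9},
\]
so (U1) holds.

We use $v=246.2$ GeV, $m_h=125.2$ GeV and $m_t=172.5$ GeV. Then $\nu=0.1293$, $y_1=0.70065$, $\zeta=2.7446$ and $R\equiv8\pi/3-y_1^2=7.8867$. The first two terms of Eq.~(\ref{master}) add up to $3.98$ for $a=0$, and to at most $38.96+2.71$ in general.

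The last two terms increase with $p$, so we set $p^2=R-q^2$. They are then at most
\begin{equation}
F(q)=(R-q^2)\left(1+\frac q{y_1}\right)+k\sqrt{R-q^2},
\end{equation}
where $k=0$ for $a=0$ and $k=11.771$ in general. The function $F$ is concave on $[0,\sqrt R]$. For $k=0$ its maximum is $17.77$, at $3q=\sqrt{y_1^2+3R}-y_1$. For $k=11.771$ we have $F(1)=47.61$, $F'(1)=0.49$ and $F'(1.05)<0$, so $F<47.7$. Adding these contributions gives the upper bounds in Table~\ref{tab}.

\end{document}
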